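\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\cW{{\mathcal W}}
\newcommand\TTT{{\mathbb T}}
\newcommand\NNN{{\mathbb N}}
\newcommand\EEE{{\mathbb E}}
\newcommand\cccc{{\mathfrak c}}
\newcommand\one{{\mathbf 1}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\iv{^{-1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\supt}{supt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

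\begin{document}

\title{Locality, Indecomposable Continua,\\ and Function Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact Hausdorff space has the \emph{Complex Stone-Weierstrass Property} (CSWP) iff it carries no proper uniform algebra. We construct, in ZFC, a continuum which fails the CSWP although every proper closed subspace has it. In particular, the CSWP is not a local property. For totally disconnected spaces it is local, and is equivalent to removability. Assuming CH, we also construct a compact space which fails the CSWP while all its separable closed subspaces have it.
\end{abstract}

\section{Introduction}
Spaces are always Hausdorff, measures are regular Borel measures, and $I=[0,1]$. A \emph{continuum} is a compact connected space, and a \emph{LOTS} is a linearly ordered set with its order topology.

\begin{definition}
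Let $X$ be compact, and let $C(X)$ be the Banach algebra of continuous complex functions on $X$. A \emph{uniform algebra} on $X$ is a closed subalgebra of $C(X)$ containing the constants and separating points. $X$ has the \emph{CSWP} iff $C(X)$ is the only uniform algebra on $X$.
\end{definition}

The property passes to closed subspaces. The problem of describing the spaces which have it goes back to Rudin \cite{RUD1,RUD2}:

\begin{theorem}
\label{thm-rudin}
The Cantor set fails the CSWP, and every compact scattered space has it.
\end{theorem}

This settles the metrizable case. Hoffman and Singer \cite{HS} found a second obstruction, $\beta\NNN$, and Hart and Kunen \cite{HK2,HK3} found others under $\diamondsuit$ and CH. In the positive direction, Kunen \cite{KU1} proved:

\begin{theorem}
\label{thm-lots}
A compact LOTS without Cantor subsets has the CSWP.
\end{theorem}

In \cite{KU2} he extended this to compact subspaces of products of three LOTSes. Hart and Kunen \cite{HK1} introduced the \emph{removable} spaces (Definition \ref{def-remove}), which are totally disconnected, have the CSWP, and can be recognized locally.

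Both the Cantor set and $\beta\NNN$ contain many smaller copies of themselves, and the circle fails the CSWP on each of its arcs. This suggests that a failure of the CSWP can always be detected on a small piece of the space. Three problems left open in \cite{KU2} concern this point.
\begin{enumerate}
\item Is the CSWP \emph{local}? That is, must $X$ have the CSWP if it is covered by open sets whose closures have it?
\item Is every totally disconnected space with the CSWP removable?
\item Is there a compact space which fails the CSWP although all its separable closed subspaces have it?
\end{enumerate}

Our main result, proved in Section \ref{sec-indec}, shows that a failure of the CSWP need not be visible on \emph{any} smaller closed set.

\begin{theorem}
\label{thm-main}
There is a continuum $X$ which fails the CSWP, such that every proper closed subspace of $X$ has the CSWP.
\end{theorem}

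Covering $X$ by two non-dense open sets, we get:

\begin{corollary}
The CSWP is not local, and it is not preserved by unions of two closed subspaces.
\end{corollary}

Some connectedness is necessary here. In Section \ref{sec-remov} we answer the second question:

\begin{theorem}
\label{thm-remov}
A compact space is removable iff it is totally disconnected and has the CSWP. Hence the CSWP is local among totally disconnected compact spaces.
\end{theorem}

These are theorems of ZFC. For the third question we obtain a consistent answer, in Section \ref{sec-sep}:

\begin{theorem}
\label{thm-sep}
Assuming CH, there is a compact space which fails the CSWP, such that every separable closed subspace has the CSWP.
\end{theorem}

To prove Theorem \ref{thm-main}, we start with an indecomposable metric continuum $K$, such as a solenoid. Using a random walk on $K$, we build a proper uniform algebra $\cA$ whose restrictions to proper closed sets have many approximate idempotents. We then replace points of $K$ by ordered continua. This is done so that $\cA$ extends to a proper algebra on the new space, while \emph{every} uniform algebra on a closed subspace inherits the approximation properties of $\cA$ away from countably many fibers. The second step is Theorem \ref{thm-res}, which also yields Theorem \ref{thm-sep}.

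The replacement of points is a resolution in the sense of Fedorchuk \cite{FE}. The idea of destroying Cantor sets by adjoining bounded analytic functions with a single discontinuity comes from \cite{HK2}. Other borrowed arguments are credited where they occur.

\section{Function Algebras}
\label{sec-alg}
Let $\cB$ be a uniform algebra on $X$. We write $\Delta$ for its maximal ideal space and $\Sh(\cB)$ for its \v Silov boundary. We regard $X$ as a subset of $\Delta$, and members of $\cB$ as functions on $\Delta$. The \emph{hull} of a closed $H\subseteq X$ is
\[
\widehat H=\{p\in\Delta: |f(p)|\le\|f\|_H \text{ for all } f\in\cB\}.
\]
If $H$ has the CSWP, then $\widehat H=H$. A \emph{Jensen measure} for $p\in\Delta$ is a probability measure $\nu$ such that $f(p)=\int f\,d\nu$ and $\log|f(p)|\le\int\log|f|\,d\nu$ for all $f\in\cB$. The Jensen measures on $X$ form a weak$^*$ compact set, on which $\nu\mapsto p$ is continuous. We use the following standard results; see \cite{GAM}.

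\begin{itemize}
\item[(A)] Every $p\in\Delta$ has a Jensen measure on $\Sh(\cB)$.
\item[(B)] (\v Silov) If $0$ and $1$ are the only idempotents of $\cB$, then $\Delta$ is connected.
\item[(C)] (Rossi \cite{RO}) If $N\subseteq\Delta$ is compact and non-empty, then each $f\in\cB$ attains its maximum modulus over $N$ on $(N\cap X)\cup\partial N$.
\item[(D)] (Rossi \cite{RO}) Suppose that $H\subseteq\Delta$ is closed, $V$ is a neighborhood of $H$ in $\Delta$, and some $f\in\cB$ has $f=1$ on $H$ and $|f|<1$ on $V\setminus H$. Then $H$ is a \emph{peak set}; that is, there is such an $f$ for $V=\Delta$.
\item[(E)] (de Branges) If $\mu\ne0$ is an extreme point of the unit ball of the space of measures annihilating $\cB$, then each real function in $\cB$ is constant on $\supt(\mu)$.
\item[(F)] (Bishop) If $H\subseteq X$ is a closed $G_\delta$ which is null for every measure annihilating $\cB$, then $\cB\res H=C(H)$ and $H$ is a peak set.
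\end{itemize}

By Runge's Theorem, an idempotent of $C(X)$ at distance less than $1/2$ from $\cB$ belongs to $\cB$. Also, if $d$ denotes the distance to any algebra of bounded functions, then
\begin{equation}
\label{eq-prod}
d(fg)\le 2\|f\|\,d(g)+2\|g\|\,d(f).
\end{equation}

The next reduction is essentially the one in \cite{HK1}, \S4.

\begin{lemma}
\label{lemma-reduce}
If $X$ fails the CSWP, then there are a closed $F\subseteq X$ with $|F|>1$ and a uniform algebra $\cB$ on $F$ such that all real functions in $\cB$ are constant, $\Sh(\cB)=F$, and $F$ is the support of a measure.
\end{lemma}
\begin{proof}
Fix a proper uniform algebra on $X$; our $\cB$ will be the closure of its restriction to $F$.

Suppose that $p\in\widehat H\setminus H$ for some closed $H$. By Zorn's Lemma, take a minimal closed $F\subseteq H$ with $p\in\widehat F$, and let $\nu$ be a Jensen measure for $p$ on $F$. Then $|F|>1$, and minimality gives $F=\supt(\nu)=\Sh(\cB)$. A real $f\in\cB$ is constant because $\int(f-f(p))^2\,d\nu=0$.

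Otherwise every closed set is its own hull. Let $F$ be the support of an extreme annihilating measure, and apply (E) to $\cB$. Since $F$ lies in the hull of $\Sh(\cB)$, it equals $\Sh(\cB)$.
\end{proof}

\section{Removable Spaces}
\label{sec-remov}
The following definition and lemma are from \cite{HK1}, \S2.

\begin{definition}
\label{def-remove}
A compact $H$ is \emph{removable} iff $\Sh(\cB)\cap U=\emptyset$ whenever $\cB$ is a uniform algebra without non-trivial idempotents on a compact space $X$, and $U$ is a proper open subset of $X$ whose closure embeds into $H$.
\end{definition}

\begin{lemma}
\label{lemma-HK}
Removable spaces are totally disconnected and have the CSWP. A compact space covered by open sets with removable closures is removable. The support of a measure on a compact LOTS without Cantor subsets is removable.
\end{lemma}

We use a Cantor scheme of continua, as in Lemma 3.25 of \cite{KU2}, but now inside the maximal ideal space. Recall that if $N$ is a proper closed subset of a continuum, then every component of $N$ meets $\partial N$.

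\begin{proof}[Proof of Theorem \ref{thm-remov}]
By Lemma \ref{lemma-HK}, it suffices to derive a contradiction from the following: $X,U,\cB$ are as in Definition \ref{def-remove}, $\overline U$ is totally disconnected and has the CSWP, and $U$ meets $\Sh(\cB)$. By (B), $\Delta$ is connected.

For compact $P\subseteq\Delta$, let $\Sh(P)$ be the \v Silov boundary of the closure of $\cB\res P$. If $P$ is a continuum with $|P|>1$, then $\Sh(P)$ has no isolated points. Otherwise, the powers of a suitable function would converge on $\Sh(P)$, and hence on $P$, to a non-trivial idempotent.

Call such a continuum $P$ \emph{active} iff there are $f_1,\dots,f_k\in\cB$ such that, with
\[
N=\{p:\forall i\ |f_i(p)|\ge1\},\qquad N'=\{p:\forall i\ |f_i(p)|>1\},
\]
$P$ is a component of $N$, $N\cap X\subseteq U$, and $\Sh(P)$ meets $N'$. Apply (C) to the relatively clopen subsets of $N$ containing $P$, and pass to their intersection. This shows that $\Sh(P)\subseteq X\cup\partial N$, so that $\Sh(P)\cap N'\subseteq U$.

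There is an active continuum. Take $f\in\cB$ with $\|f\|=2$ and $|f|<1$ on $X\setminus U$, and take a component of $\{|f|\ge1\}$ on which $|f|$ attains the value $2$. It is not a singleton, since $|f|$ also attains the value $1$ there.

Now let $P$ be active and $0<\eta<1$. Choose disjoint open $O_0,O_1\subseteq N'$, both meeting $\Sh(P)$. Choose $g_i\in\cB$ with $\|g_i\|_P=2$ and $|g_i|<\eta$ on $P\setminus O_i$. Let $P_i$ be a component of $P\cap\{|g_i|\ge1\}$ on which $|g_i|$ attains the value $2$. Then $P_i\subseteq O_i$, and adding $g_i$ to the list $f_1,\dots,f_k$ shows that $P_i$ is active. If $p\in P_i$ and $\nu$ is a Jensen measure for $p$ on $\Sh(P)$, then
\[
0\le\log 2+(1-\nu(O_i))\log\eta .
\]
Since $\Sh(P)\cap O_i\subseteq U$, a small $\eta$ makes $\nu(\overline U)$ as close to $1$ as we wish.

Iterating, we get a Cantor scheme of continua $P_s$, for $s\in2^{<\omega}$, such that each point of $P_s$ is represented by a probability measure on $\Delta$ giving $\overline U$ mass at least $1-2^{-|s|}$. For $b\in2^\omega$, each point of the continuum $\bigcap_nP_{b\res n}$ is then represented by a measure on $\overline U$. So it lies in the hull of $\overline U$, which is $\overline U$. Hence each of these continua is a single point, and these points form a Cantor subset of $\overline U$. This contradicts Theorem \ref{thm-rudin}.
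\end{proof}

\section{An Ordered Space}
\label{sec-order}
The fibers of our resolution will be ordered spaces without Cantor subsets. We need to approximate them by arcs, with a bound on the Lipschitz constants.

\begin{definition}
$\cT$ is the set of sequences $\varphi=\langle\varphi_n:n\ge1\rangle$ of non-decreasing maps $I\to I$ such that $\varphi_n(0)=0$, $\Lip(\varphi_n)\le n$, and $\Lip(\varphi_n)/n\to0$. The sequence of identity maps is denoted by $\iota$. For $\Phi\subseteq\cT$, let
\[
\gamma_n(t)=\langle\varphi_n(t):\varphi\in\Phi\rangle\in I^\Phi,
\qquad
L_\Phi=\bigcap_k\cl\Big(\bigcup_{n\ge k}\gamma_n(I)\Big).
\]
\end{definition}

\begin{lemma}
\label{lemma-L}
There is a $\Phi\subseteq\cT$ containing $\iota$ such that $L_\Phi$ is a chain in the coordinatewise order and has no Cantor subsets.
\end{lemma}
\begin{proof}
If $\Psi\subseteq\Phi$, then $L_\Phi$ projects onto $L_\Psi$. So the statement that $L_\Phi$ is a chain is of finite character, and we may take a maximal such $\Phi$ containing $\iota$. By compactness, the topology of $L=L_\Phi$ is its order topology.

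Suppose that $L$ has a Cantor subset. Then there are points $a_1<a_2<\dots<c<\dots<b_2<b_1$ of $L$ with $a_k\to c$ and $b_k\to c$. Choose closed neighborhoods $P_k,Q_k$ in $I^\Phi$ of $\{y\in L:y\le a_k\}$ and $\{y\in L:y\ge b_k\}$, such that $P_k\cap L$ lies below $a_{k+1}$ and $Q_k\cap L$ lies above $b_{k+1}$. Choose $\varphi^k\in\Phi$ with $a_k(\varphi^k)<b_k(\varphi^k)$. Let $\lambda_k:I\to I$ be non-decreasing and Lipschitz, equal to $0$ near $[0,a_k(\varphi^k)]$ and to $1$ near $[b_k(\varphi^k),1]$. Put $\psi^k_n=\lambda_k\circ\varphi^k_n$.

For fixed $k$ and all large $n$, we have $\Lip(\psi^k_n)\le n/k$ and, by compactness,
\[
\gamma_n(t)\in\bigcup_{j<k}P_j\ \Rightarrow\ \psi^k_n(t)=0,
\qquad
\gamma_n(t)\in\bigcup_{j<k}Q_j\ \Rightarrow\ \psi^k_n(t)=1.
\]
Let $k(n)\to\infty$ so slowly that all this holds with $k=k(n)$ for all large $n$. Put $\psi_n=\psi_n^{k(n)}$ for these $n$, and $\psi_n=0$ for the others. Then $\psi\in\cT$. On $L_{\Phi\cup\{\psi\}}$, the coordinate $\psi$ is $0$ over all $y<c$ and $1$ over all $y>c$. So this set is a chain, and $\psi\in\Phi$ by maximality. But then the coordinate $\psi$ is discontinuous at $c$, which is impossible.
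\end{proof}

We fix this $\Phi$ and $L=L_\Phi$. By Theorem \ref{thm-lots}, $L$ has the CSWP.

\section{The CSWP and Resolutions}
\label{sec-res}
Given a closed subalgebra $\cA$ of $C(K)$, we write $d(g)=\dist(g,\cA)$.

\begin{definition}
A closed $E\subseteq K$ is \emph{detachable} iff there are $u_n\in C(K,I)$ such that $1\in u_n(E)\subseteq\{0,1\}$ for all $n$, and $d(\chi u_n)\to0$ for every $\chi\in C(K)$.

A closed $E\subseteq K$ is \emph{small} iff it is a metrizable $G_\delta$. Equivalently, $E$ has a countable \emph{outer base}, that is, a countable family of cozero subsets of $K$ which includes a local base in $K$ at each point of $E$.

A \emph{frame} is a triple $(K,\cA,m)$ such that $K$ is compact, $|C(K)|\le\cccc$, $\cA$ is a closed subalgebra of $C(K)$ containing the constants, every singleton is detachable, and $m$ is a probability measure which is multiplicative on $\cA$ and is not a point mass.
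\end{definition}

This section proves:

\begin{theorem}
\label{thm-res}
For every frame $(K,\cA,m)$, there are a compact $X$ and a continuous map $\pi$ from $X$ onto $K$ such that:
\begin{enumerate}
\item No proper closed subset of $X$ maps onto $K$, and $X$ is connected if $K$ is.
\item $X$ fails the CSWP.
\item A closed $F\subseteq X$ has the CSWP whenever $\pi(F)$ is small and all non-empty closed subsets of $\pi(F)$ are detachable.
\end{enumerate}
\end{theorem}

Let $\cU(W,\delta)$ be the set of $u\in C(K,I)$ with $\supt(u)\subseteq W$ and $d(u)\le\delta$. Since singletons are detachable, for each open $W$, each $x\in W$, and each $\delta>0$, some $u\in\cU(W,\delta)$ has $u(x)=1$. Call such a $u$ a \emph{bump} at $x$. Bumps show that $\cA$ separates points. They also show that $m\{x\}=(m\{x\})^2$ for all $x$, so that $m$ has no atoms.

By \eqref{eq-prod}, polynomial approximation, and the compactness of the set of $n$--Lipschitz maps $I\to I$, there are $\delta_n>0$ such that
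\begin{equation}
\label{eq-delta}
u\in\cU(K,\delta_n),\quad \lambda:I\to I,\quad \Lip(\lambda)\le n
\quad\Longrightarrow\quad d(\lambda\circ u)<2^{-n}.
\end{equation}

\begin{definition}
A \emph{pattern} consists of a small Cantor set $P\subseteq K$, a countable outer base $\cW$ for $P$ all of whose members meet $P$, and functions $u_{W,n}\in\cU(W,\delta_n)$ for $W\in\cW$ and $n\ge1$.
\end{definition}

There are at most $\cccc$ patterns, and each $P$ has $\cccc$ points. So we may assign to each pattern a point $x\in P$, using different points for different patterns. Let $R$ be the set of points used. For $x\in R$, choose pairwise disjoint $W_n\in\cW$ such that $x\notin\overline{W_n}$ and each neighborhood of $x$ contains all but finitely many $W_n$. For $\varphi\in\Phi$, define
\[
g_{x,\varphi}=\sum_n\varphi_n\circ u_{W_n,n}\quad\text{on } K\setminus\{x\}.
\]
These functions are the coordinates of a continuous map $G_x:K\setminus\{x\}\to I^\Phi$. The set $L_x$ of cluster values of $G_x$ at $x$ is a non-empty closed subset of $L$. Let
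\[
X=\big\{(y,\langle\xi_x:x\in R\rangle):
\text{each $(y,\xi_x)$ is in the closure of the graph of $G_x$}\big\},
\]
and let $\pi:X\to K$ be the projection. Then $X$ is compact, the fiber over $x\in R$ is $L_x$, and all other fibers are singletons. Each $g_{x,\varphi}$ extends to $X$ as a coordinate function, for which we use the same name. We also identify $g\in C(K)$ with $g\circ\pi$.

\begin{lemma}
Parts $(1)$ and $(2)$ of Theorem \ref{thm-res} hold.
\end{lemma}
\begin{proof}
A non-empty basic open subset of $X$ mentions only finitely many $x\in R$. By the definition of $L_x$, it contains a point over some $y$ different from these $x$, and then it contains the whole fiber over $y$. So its complement does not map onto $K$. If $K$ is connected, then
\[
L_x=\bigcap_k\cl\Big(\bigcup_{n\ge k}\gamma_n(u_{W_n,n}(K))\Big),
\]
and the sets in this union are connected and contain $0$. Thus all fibers are connected, and so is $X$.

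For (2), lift $m$ to a probability measure $\widetilde m$ on $X$. Let $\widetilde\cA$ consist of the functions in $C(X)$ which lie in the weak$^*$ closure of $\cA$ in $L^\infty(\widetilde m)$. This is a closed algebra on which $\widetilde m$ is multiplicative, so $\widetilde\cA\ne C(X)$. Given $x$ and $\varphi$, use \eqref{eq-delta} to write $\varphi_n\circ u_{W_n,n}=f_n+e_n$, with $f_n\in\cA$ and $\|e_n\|\le2^{-n}$. Let $e=\sum_ne_n\in C(K)$. The partial sums of $\sum_nf_n$ are uniformly bounded, and converge to $g_{x,\varphi}-e$ off the null set $\pi\iv\{x\}$. Hence $g_{x,\varphi}-e\in\widetilde\cA$. These functions separate the points within each fiber, and $\cA$ separates different fibers.
\end{proof}

For the next four lemmas, fix a closed $F\subseteq X$ such that $E=\pi(F)$ is small, and an \emph{arbitrary} uniform algebra $\cB$ on $F$. Let $\Delta$ be its maximal ideal space, and let $\cJ$ be the set of its Jensen measures on $F$. For $x\in E$, let $F_x=F\cap\pi\iv\{x\}$. Since $L$ has the CSWP, $\cB\res F_x$ is dense in $C(F_x)$, and $F_x$ is its own hull.

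\begin{lemma}
\label{lemma-jensen}
For all but countably many $x\in E$, the following holds. If $\nu\in\cJ$ is a Jensen measure for $p$, then $\nu(F_x)=1$ when $p\in F_x$, and $\nu(F_x)=0$ when $p\notin F_x$.
\end{lemma}
\begin{proof}
It suffices to show that $\nu(F_x)\in\{0,1\}$ for all $\nu\in\cJ$. Indeed, $\nu(F_x)=1$ implies $p\in F_x$; and if $p\in F_x$, we can apply the dichotomy to the average of $\nu$ and the point mass at $p$.

We first choose a metric quotient, as in \cite{HK1}, \S3. For countable $N\subseteq R$ and $\Psi\subseteq\Phi$, let $\sigma:F\to E\times I^{N\times\Psi}$ be the projection. Each $f\in C(F)$ factors through some such $\sigma$. The set of pairs of points with different $\sigma$--images is a countable union of compact sets, so countably many members of $\cB$ separate all these pairs. Alternating these two steps $\omega$ times, we get $N,\Psi$ and a countable $\cB_0\subseteq\cB$ whose members factor through $\sigma$ and separate the fibers of $\sigma$.

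For $x\in E\setminus N$, the set $F_x$ is a fiber of $\sigma$. For $x\in N$, the fibers of $\sigma$ inside $F_x$ are order-convex, and each $g_{x,\varphi}$ is monotone on $F_x$. Thus each coordinate function is constant on all but countably many fibers of $\sigma$. By the Stone-Weierstrass Theorem, the same is true of every $f\in C(F)$. Consequently, a positive measure on $F$ whose $\sigma$--image has no atoms is determined by that image.

If $\nu\in\cJ$ represents $p$ and gives positive mass to a fiber of $\sigma$, then by Jensen's inequality each $f\in\cB_0$ takes the value $f(p)$ on that fiber. So there is at most one such fiber.

\medskip
\emph{Claim.} If $x\in E\setminus N$, and $\nu,\nu'\in\cJ$ have the same $\sigma$--image, and $0<\nu(F_x)<1$, then $\nu=\nu'$.
\medskip

By the above, $\nu-\nu'$ is carried by $F_x$, and its norm is less than $2$. Say $\nu,\nu'$ represent $p,p'$. If $p\ne p'$, choose $h\in\cB$ with $h(p)=1$ and $h(p')=0$. Then $f(p)^n=\int_{F_x}hf^n\,d(\nu-\nu')$ for all $f\in\cB$ and all $n$, so $p\in\widehat{F_x}=F_x$. Likewise $p'\in F_x$. By density, $\nu-\nu'$ is the difference of the point masses at $p$ and $p'$, which has norm $2$, a contradiction. So $p=p'$, and density gives $\nu=\nu'$. This proves the Claim.

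Now consider the triples $(x,\lambda,a)$, where $x\in E\setminus N$, $\lambda$ is the $\sigma$--image of some $\nu\in\cJ$, and $a=\nu(F_x)\in(0,1)$. Since $a$ is an upper semicontinuous function of $(x,\lambda)$, these form a Borel subset of a compact metric space. Suppose that its projection to $E$ is uncountable. Then it has a Cantor subset on which the projection is one-to-one (see \cite{KE}, \S21). So we have a Cantor set $P\subseteq E\setminus N$ and triples $(y,\lambda_y,a_y)$ depending continuously on $y\in P$. Let $\kappa_y$ be the projection of $\lambda_y$ to $E$, with its atom at $y$ removed. This too depends continuously on $y$.

Form a pattern on $P$ in which each $u_{W,n}$ takes both values $0$ and $1$ on $P\cap W$; suitable bumps do this. Let $x\in P$ be the point assigned to it, and let $g=g_{x,\iota}$. There are $y_n,y'_n\in P\setminus\{x\}$, both converging to $x$, with $g(y_n)=1$ and $g(y_n')=0$. Choose $\nu_n,\nu_n'\in\cJ$ with images $\lambda_{y_n},\lambda_{y_n'}$. None of these measures charges $F_x$, since each charges another fiber of $\sigma$. As $g$ is bounded and continuous on $E\setminus\{x\}$ and $\kappa_x\{x\}=0$,
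\[
\int g\,d\nu_n\to a_x+\int g\,d\kappa_x,
\qquad
\int g\,d\nu'_n\to\int g\,d\kappa_x .
\]
So cluster points of the two sequences are different members of $\cJ$, both with image $\lambda_x$. This contradicts the Claim.
\end{proof}

Let $\eps=1/100$. Call an open $U\subseteq K$ \emph{tame} iff there are $\delta>0$ and $M\ge1$ such that for each $u\in\cU(U,\delta)$, some $f\in\cB$ has $\|f\|\le M$ and $|f-u|\le\eps$ on $F\cap\pi\iv(U)$. Open subsets of tame sets are tame.

\begin{lemma}
\label{lemma-tame}
All but countably many points of $E$ have a tame neighborhood.
\end{lemma}
\begin{proof}
The exceptional points form a closed set. If it is uncountable, take a Cantor subset $P$ and a countable outer base $\cW$ for $P$ whose members meet $P$. No $W\in\cW$ is tame. So we can choose $u_{W,n}\in\cU(W,\delta_n)$ such that no $f\in\cB$ with $\|f\|\le n$ is within $\eps$ of $u_{W,n}$ on $F\cap\pi\iv(W)$.

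Let $x$ and the $W_n$ be those assigned to this pattern. Some $f\in\cB$ has $|f-g_{x,\iota}|<\eps$ on $F_x$, and hence on $F\cap\pi\iv(W_n)$ for all large $n$. But there $g_{x,\iota}=u_{W_n,n}$. This is a contradiction once $n\ge\|f\|$.
\end{proof}

To turn local approximations into global ones, we need:

\begin{lemma}
\label{lemma-peak}
$F_x$ is a peak set for $\cB$ for all but countably many $x\in E$.
\end{lemma}
\begin{proof}
Fix a countable outer base for $E$, and for each tame member $U$, fix witnesses $\delta,M$. Since $C(E)$ is separable, there is a countable set $\cB_U\subseteq\cB$ of functions of norm at most $M$ such that each $u\in\cU(U,\delta)$ is within $2\eps$ of one of them on $F\cap\pi\iv(U)$. Discarding countably many $x$, we may assume that $x$ lies in such a $U$, that all members of $\cB_U$ are constant on $F_x$, and that Lemma \ref{lemma-jensen} holds at $x$.

By that lemma and the compactness of $\cJ$, there is an open neighborhood $V$ of $F_x$ in $\Delta$ such that $\nu(F\setminus\pi\iv(U))\le\eps/M$ whenever $\nu\in\cJ$ represents a point of $V$. Likewise, for each open $V'\supseteq F_x$ in $\Delta$, there is an open $W$ with $x\in W\subseteq U$ such that $\nu(\pi\iv(W))\le1/10$ whenever $\nu\in\cJ$ represents a point outside $V'$. Approximate a bump at $x$ from $\cU(W,\delta)$ by some $f\in\cB_U$. If $\nu\in\cJ$ represents $p\in V$, then
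\[
|f(p)|\le\nu(\pi\iv(W))+3\eps .
\]
Dividing $f$ by its value on $F_x$, we obtain $f\in\cB$ with
\begin{equation}
\label{eq-bishop}
\|f\|\le2M,\quad f=1\text{ on }F_x,\quad |f|\le\tfrac32\text{ on }V,\quad |f|\le\tfrac14\text{ on }V\setminus V'.
\end{equation}
Only countably many functions arise in this way, so $F_x$ is a $G_\delta$ in $\Delta$.

We now apply Bishop's summation argument (see \cite{GAM}, Chapter II). Recursively choose open sets $V=V_1\supseteq V_2\supseteq\cdots$ with intersection $F_x$, and $f_n$ satisfying \eqref{eq-bishop} for $V'=V_n$, such that $|f_i|<1+2^{-n-2}$ on $V_n$ for $i<n$. Then $f=\sum_n2^{-n}f_n$ is in $\cB$ and equals $1$ on $F_x$. On $V_n\setminus V_{n+1}$,
\[
|f|\le(1+2^{-n-2})(1-2^{1-n})+\big(\tfrac32+\tfrac14\big)2^{-n}<1 .
\]
So $F_x$ is a peak set by (D).
\end{proof}

Call an open $U\subseteq K$ \emph{regular} iff
\[
\lim_{\delta\to0}\ \sup\{\dist(u\res F,\cB):u\in\cU(U,\delta)\}=0 .
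\]

\begin{lemma}
\label{lemma-regular}
The points of $K$ with no regular neighborhood form a countable closed subset of $E$.
\end{lemma}
\begin{proof}
Clearly $K\setminus E$ is regular. By the last two lemmas, it suffices to treat an $x\in E$ which has a tame neighborhood $U$, with witnesses $\delta,M$, and for which $F_x$ is a peak set. A high power of a peaking function gives $\psi\in\cB$ with $\|\psi\|=1$, $\psi=1$ on $F_x$, and $|\psi|\le\eps/M$ on $F\setminus\pi\iv(U)$. Choose an open $U'$ with $x\in U'\subseteq U$ and $|\psi-1|\le\eps$ on $F\cap\pi\iv(U')$. If $u\in\cU(U',\delta)$ and $f$ is given by tameness, then
\begin{equation}
\label{eq-global}
\|\psi f-u\|_F\le2\eps .
\end{equation}

To improve this estimate, fix $\eta>0$. Take a polynomial $Q$ with $|Q(z)|\le\eta$ for $|z|\le2\eps$ and $|Q(z)-1|\le\eta$ for $|z-1|\le2\eps$. Let $C=\max_{|z|\le2}|Q(z)|$, and fix an integer $r$ with $(C+1)/r\le\eta$. Any $u\in C(K,I)$ is the average of the functions $u^{(k)}=\min(1,\max(0,ru-k))$, for $0\le k<r$. At each point, at most one of these takes a value other than $0$ or $1$. If $\supt(u)\subseteq U'$ and $d(u)$ is small enough, then all $u^{(k)}$ are in $\cU(U',\delta)$ by \eqref{eq-delta}. By \eqref{eq-global}, choose $f_k\in\cB$ within $2\eps$ of $u^{(k)}$ on $F$. The average of the $Q\circ f_k$ is then within $2\eta$ of $u$ on $F$. So $U'$ is regular.
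\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-res}]
Only (3) remains. If it fails, we may shrink $F$ and take $\cB$ as in Lemma \ref{lemma-reduce}. Then $E=\pi(F)$ has no isolated points. For if $x$ were isolated, then $F_x$ would be clopen in $F$, so it would be the support of a measure, and hence removable by Lemma \ref{lemma-HK}. Also $F_x\ne F$, since $F$ fails the CSWP. This contradicts $\Sh(\cB)=F$.

Let $D\subseteq E$ be the countable closed set from Lemma \ref{lemma-regular}. Suppose that the $u_n$ witness the detachability of some set, and that $\chi\in C(K,I)$ has support disjoint from $D$. By a partition of unity, $\chi$ is a finite sum of functions in $C(K,I)$ supported in regular sets. Hence
\begin{equation}
\label{eq-transfer}
\dist((\chi u_n)\res F,\ \cB)\to0 .
\end{equation}

If $E$ has uncountably many components, then one of them misses $D$. So some non-empty relatively clopen $E'\subsetneq E$ misses $D$. Take the $u_n$ for $E'$, and take $\chi$ equal to $1$ on $E'$ and to $0$ on $E\setminus E'$. Each $(\chi u_n)\res F$ is a non-trivial idempotent. By \eqref{eq-transfer}, it belongs to $\cB$ for large $n$, a contradiction.

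If $E$ has only countably many components, then one of them, $E'$, is relatively clopen, and hence uncountable. The $u_n$ for $E'$ are identically $1$ on $E'$. Take $\chi$ vanishing on $E\setminus E'$ and non-constant on $E'$. Then $\chi u_n=\chi$ on $E$, so \eqref{eq-transfer} puts a non-constant real function into $\cB$, again a contradiction.
\end{proof}

\section{Indecomposable Continua}
\label{sec-indec}
Let $K$ be a metric continuum with more than one point which is \emph{indecomposable}, that is, not the union of two proper subcontinua. Then $K$ is partitioned into uncountably many dense sets, its \emph{composants}, and each proper subcontinuum lies in one composant (see \cite{NA}). So, if $O$ is open and non-empty, then points of $K\setminus O$ in different composants can be separated by relatively clopen subsets of $K\setminus O$. We shall prove:

\begin{theorem}
\label{thm-frame}
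There is a frame $(K,\cA,m)$ in which every non-empty proper closed subset of $K$ is detachable.
\end{theorem}

Let $\Omega$ be the product of circles $\TTT$ with coordinates $z_1,z_2,\dots$, and let $\EEE$ denote integration against Haar measure. Call a character \emph{positive} iff its last non-zero exponent is positive. Let $H^\infty(\Omega)$ be the weak$^*$ closed span of the constants and the positive characters; this is the algebra of Helson and Lowdenslager \cite{HL}. It is the annihilator of the positive characters under the pairing $\EEE(eh)$, and $\EEE$ is multiplicative on it. Write
\[
[e]=\dist(e,H^\infty(\Omega)).
\]
A Borel function or set is \emph{finitary} iff it depends on finitely many coordinates. Conditional expectation onto the first $a$ coordinates preserves $H^\infty(\Omega)$. So, for finitary $e$, the distance $[e]$ can be computed using finitary members of $H^\infty(\Omega)$.

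The next lemma says that a walk with small steps, killed at a fixed rate, is close to $H^\infty(\Omega)$, however far it may travel. The proof uses the maximal inequality for Hardy martingales (see Garling \cite{GL}).

\begin{lemma}
\label{lemma-walk}
Let $S\subseteq\TTT$ have measure $p>0$, and let $G_j$ be the event that $z_{a+1},\dots,z_{a+j}\notin S$. If $c_1,\dots,c_l$ are Borel functions of $z_1,\dots,z_a$ with $|c_j|\le\eta$, then
\[
\Big[\sum_{j=1}^lc_j\one_{G_j}\Big]\le 4\eta/p .
\]
\end{lemma}
\begin{proof}
Let $h$ be a finite linear combination of positive characters, and let $h_j$ be its conditional expectation given $z_1,\dots,z_{a+j}$. Then $h_j$ is a polynomial in $z_{a+j}$ with constant term $h_{j-1}$. By subharmonicity, $|h_j|^{1/2}$ is a submartingale, so Doob's $L^2$ inequality gives $\EEE\max_j|h_j|\le4\,\EEE|h|$. The sets $G_j\setminus G_{j+1}$ are disjoint, so
\[
\Big|\EEE\Big(h\sum_jc_j\one_{G_j}\Big)\Big|
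\le\eta\sum_j\EEE\big(|h_j|\one_{G_j}\big)
=\frac\eta p\sum_j\EEE\big(|h_j|\one_{G_j\setminus G_{j+1}}\big)
\le\frac{4\eta}p\,\EEE|h| .
\]
Now apply the Hahn-Banach Theorem.
\end{proof}

\begin{lemma}
\label{lemma-w}
For each $\delta\in(0,1)$, there is a finite-valued Borel $w:\TTT\to I$ which is within $\delta$ of a function in the disc algebra with mean zero, such that $\{w=1\}$ has measure strictly between $0$ and $1$.
\end{lemma}
\begin{proof}
Map the disc conformally onto the rectangle $(-\delta/4,1+\delta/4)\times(-\delta/4,\delta/4)$, sending $0$ to $0$. Truncate the real part of the boundary function to $I$, and round it down to a fine finite grid containing $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-frame}]
Let $\rho$ be a metric on $K$ of diameter $1$. Let $\langle O_n\rangle$ list a countable base of non-empty, non-dense open sets, each occurring infinitely often. Let $\chi_1,\chi_2,\dots$ be dense in the unit ball of $C(K)$.

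For $n\ge3$, we construct finite-valued finitary maps $\theta_n:\Omega\to K$ and finite sets $\cG_n\subseteq C(K)$. We start with $\cG_3=\emptyset$ and a $\theta_3$ which takes two values at distance $1$, each with probability $1/2$. The requirements are:
\begin{enumerate}
\item $\EEE\,\rho(\theta_n,\theta_{n+1})\le2^{-n}$.
\item For each $g\in\cG_n$, there is a $g^+\in\cG_{n+1}$ with
\[
\|g^+-g\|\le[g\circ\theta_n]+2^{-n},\qquad [g^+\circ\theta_{n+1}]\le2^{-n}.
\]
\item For each non-empty closed $E\subseteq K\setminus O_n$, there is a $u\in C(K,I)$ with $1\in u(E)\subseteq\{0,1\}$, such that $\chi_iu\in\cG_{n+1}$ and $[(\chi_iu)\circ\theta_{n+1}]\le2^{-n}$ for all $i\le n$.
\end{enumerate}

Suppose that this has been done. By (1), $\theta_n$ converges almost everywhere to some $\theta$. Since $\EEE\,\rho(\theta_3,\theta)\le1/4$, the distribution $m$ of $\theta$ is not a point mass. Let
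\[
\cA=\{g\in C(K):g\circ\theta\in H^\infty(\Omega)\}.
\]
This is a closed algebra containing the constants, and $m$ is multiplicative on it. Start with $g=\chi_iu$ as in (3), and apply (2) repeatedly. The sequence $g,g^+,g^{++},\dots$ converges uniformly to some $g^\infty$ with $\|g^\infty-g\|\le3\cdot2^{-n}$. The functions $g\circ\theta_{n+1},\ g^+\circ\theta_{n+2},\dots$ converge boundedly almost everywhere to $g^\infty\circ\theta$, and their distances to $H^\infty(\Omega)$ tend to $0$. Hence $g^\infty\in\cA$, and $d(\chi_iu)\le3\cdot2^{-n}$ for $i\le n$. A non-empty proper closed $E$ misses $O_n$ for infinitely many $n$, so it is detachable.

For the recursion, assume that $\theta_n$ and $\cG_n$ are given, with $\theta_n$ depending on $z_1,\dots,z_a$. Let $O=O_n$ and $\delta=2^{-n-4}$. Take $w$ from Lemma \ref{lemma-w}, let $S=\{w=1\}$, and let $p$ and the $G_j$ be as in Lemma \ref{lemma-walk}, with $G_0=\Omega$. Choose $r\in(0,p\delta)$ such that $|g(y)-g(y')|\le p\delta$ whenever $\rho(y,y')\le r$ and $g\in\cG_n\cup\{\chi_1,\dots,\chi_n\}$.

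\emph{First, we walk toward $O$.} Since $K$ is connected, each value $y_0$ of $\theta_n$ begins a finite sequence $y_0,y_1,\dots,y_l$, with steps of length at most $r$, which visits $K\setminus\overline O$ and ends in $O$. By repeating last terms, use the same $l$ for all values. The $y_j$ are now functions of $z_1,\dots,z_a$. Let $J(z)$ be the largest $j\le l$ with $z\in G_j$, and let $\theta'=y_J$. Then $\EEE\,\rho(\theta_n,\theta')\le r/p\le\delta$. For each $g$ as above,
\[
g\circ\theta'-g\circ\theta_n=\sum_{j=1}^l\big(g(y_j)-g(y_{j-1})\big)\one_{G_j},
\]
so Lemma \ref{lemma-walk} gives
\begin{equation}
\label{eq-walk}
[g\circ\theta'-g\circ\theta_n]\le4\delta .
\end{equation}
For $g\in\cG_n$, we can therefore choose a finitary $e_g$ with $g\circ\theta'-e_g\in H^\infty(\Omega)$ and $\sup|e_g|\le[g\circ\theta_n]+5\delta$.

For $0\le j<l$, let $v_j=\one_{G_j}\,w(z_{a+j+1})$. Then
\begin{equation}
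\label{eq-v}
v_j=1\text{ on }\{J=j\},\qquad v_j=0\text{ on }\{J<j\}.
\end{equation}
A bounded function of the earlier coordinates, multiplied by an analytic function of $z_{a+j+1}$ with mean zero, lies in $H^\infty(\Omega)$. So $[v_j]\le\delta$ and $[(\chi_i\circ\theta_n)v_j]\le\delta$. Together with \eqref{eq-prod} and \eqref{eq-walk}, this gives
\begin{equation}
\label{eq-chi}
[(\chi_i\circ\theta')v_j]\le13\delta\qquad(i\le n).
\end{equation}

\emph{Next, we record the outcome in a composant.} Partition $\Omega$ into finitely many non-empty finitary \emph{cells}, on each of which $\theta'$, $J$, and all $v_j$ are constant, and each $e_g$ varies by at most $\delta$. Let $\theta_{n+1}$ be constant on each cell and within $r$ of $\theta'$, with different cells sent into different composants. Since composants are dense, we may also require that $\theta_{n+1}\in O$ whenever $\theta'\in O$, and $\theta_{n+1}\notin\overline O$ whenever $\theta'\notin\overline O$. Then (1) holds.

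For $g\in\cG_n$, choose $\widetilde e_g\in C(K)$ with $\|\widetilde e_g\|\le\sup|e_g|$ and $|\widetilde e_g\circ\theta_{n+1}-e_g|\le\delta$. This only prescribes finitely many values. Let $g^+=g-\widetilde e_g$. Then $g^+\circ\theta_{n+1}$ is within $2\delta$ of $g\circ\theta'-e_g$, so the estimates in (2) hold.

At least one value of $\theta_{n+1}$ lies outside $O$. Partition $K\setminus O$ into relatively clopen pieces, each containing exactly one value of $\theta_{n+1}$. Each piece corresponds to a cell, and $J<l$ on that cell. For $j<l$, use Tietze's Theorem to get $u_j\in C(K,I)$ which is constant on each piece and satisfies $u_j\circ\theta_{n+1}=v_j$. By \eqref{eq-chi}, $[(\chi_iu_j)\circ\theta_{n+1}]\le14\delta\le2^{-n}$ for $i\le n$. Let $\cG_{n+1}$ consist of all the $g^+$ and all these $\chi_iu_j$.

Finally, let $E\subseteq K\setminus O$ be closed and non-empty. Among the cells whose pieces meet $E$, let $j$ be the largest value of $J$. By \eqref{eq-v}, $1\in u_j(E)\subseteq\{0,1\}$. This proves (3).
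\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Theorem \ref{thm-res} to this frame. Then $X$ is a continuum which fails the CSWP. If $F\subsetneq X$ is closed, then $\pi(F)\ne K$, so all non-empty closed subsets of $\pi(F)$ are detachable. Also, $\pi(F)$ is small because $K$ is metrizable. So $F$ has the CSWP.
\end{proof}

\section{Separable Subspaces}
\label{sec-sep}
Here $H^\infty$ is the usual Hardy algebra on $\TTT$, and $QC$ is the $C^*$--algebra of all $g$ such that both $g$ and $\overline g$ lie in $H^\infty+C(\TTT)$ (see \cite{GA}). Wolff \cite{WO} proved that for each $f\in L^\infty(\TTT)$, there is an outer function $q\in H^\infty\cap QC$ with $qf\in QC$. In particular, for each measurable $S\subseteq\TTT$, some member of $QC$ vanishes off $S$ and is non-zero almost everywhere on $S$.

The following recursion makes null sets metrizable, in the manner of Kunen's compact L--space \cite{KU0}.

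\begin{proof}[Proof of Theorem \ref{thm-sep}]
By CH, list the members of $QC$ which are non-zero almost everywhere as $\langle h_\xi:\xi<\omega_1\rangle$. We choose $q_\alpha\in QC$ for $\alpha<\omega_1$, writing $\cC_\alpha$ for the $C^*$--algebra generated by $C(\TTT)$ and $\{q_\beta:\beta<\alpha\}$.

At stage $\alpha$, consider the countably many $h_\xi$ with $\xi<\alpha$ and $h_\xi\in\cC_\alpha$. For $k\ge1$, choose $S_k\subseteq\TTT$ of measure greater than $1-1/k$ on which each of these functions is bounded away from $0$. By Wolff's theorem, choose $r_k\in QC$ with $0\le r_k\le1$, vanishing off $S_k$ and positive almost everywhere on $S_k$. Let $q_\alpha=\sum_k2^{-k}r_k$. Then $q_\alpha>0$ almost everywhere. For each of these $h_\xi$ and each $k$, there is a constant $C$ with
\begin{equation}
\label{eq-q}
q_\alpha\le C|h_\xi|+2^{-k}.
\end{equation}

Write $\cC_{\omega_1}=C(K)$. Let $\cA=C(K)\cap H^\infty$, and let $m$ be the measure on $K$ given by normalized Lebesgue integration. Call $Z\subseteq K$ \emph{negligible} iff it is the zero set of some $h\in C(K)$ which is non-zero almost everywhere; then $m(Z)=0$. By \eqref{eq-q}, all but countably many $q_\alpha$ vanish on such a $Z$. So $Z$ is metrizable, and hence small.

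Each point of $K$ lies in the zero set of $z-\lambda$ for some $\lambda\in\TTT$, and this set is negligible. Hence each countable subset of $K$ lies in the zero set of some $q_\alpha$. Thus every separable closed subset of $K$ lies in a negligible set.

We claim that each non-empty closed subset of a negligible $Z$ is detachable. Note that $C(K)=\cA+C(\TTT)$. If a measure $\mu$ annihilates $\cA$, then by the F.~and M.~Riesz Theorem its projection to $\TTT$ has a density $k\in H^1$ with mean zero. Regard $k$ as a function on $K$. Then $\mu-km$ annihilates both $\cA$ and $C(\TTT)$, so $\mu=km$. By (F), $\cA\res Z=C(Z)$, and some $\psi\in\cA$ peaks on $Z$.

Let $\lambda_n$ map the disc conformally onto $(-1/n,1)\times(-1/n,1/n)$, with $\lambda_n(0)=0$ and $\lambda_n(1)=1$. Put $u_n=\max(0,\operatorname{Re}\lambda_n(\psi^{k_n}))$, where $k_n$ is so large that $u_n\le1/n$ on $\{|\psi|\le1-1/n\}$. Then $u_n\in C(K,I)$, $u_n=1$ on $Z$, and $d(u_n)\le2/n$. Given $\chi\in C(K)$, choose $f\in\cA$ equal to $\chi$ on $Z$. Then $\|(\chi-f)u_n\|\to0$ and $d(fu_n)\to0$, so $d(\chi u_n)\to0$. This proves the claim.

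In particular, $(K,\cA,m)$ is a frame. The space $X$ of Theorem \ref{thm-res} fails the CSWP. If $F\subseteq X$ is closed and separable, then $\pi(F)$ lies in a negligible set, so $F$ has the CSWP.
\end{proof}

\section{Remarks and Questions}
A uniform algebra is \emph{pervasive} iff its restriction to each proper closed set $F$ is dense in $C(F)$; the disc algebra on $\TTT$ is the standard example. The continuum of Theorem \ref{thm-main} carries a proper uniform algebra, and \emph{all} uniform algebras on it are pervasive.

The most general sufficient condition for the CSWP in \cite{HK1} is that the space be \emph{PR-scattered}. That condition is local. So some proper closed subspace of our continuum has the CSWP without being PR-scattered.

The walks in Section \ref{sec-indec} have small steps and cannot leave a clopen set. For this reason our method does not decide:

\begin{question}
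If $X$ and $Y$ have the CSWP, must their disjoint sum have it?
\end{question}

The answer is yes for totally disconnected $X$ and $Y$, by Theorem \ref{thm-remov}. We also do not know whether the set-theoretic hypothesis in Section \ref{sec-sep} is needed:

\begin{question}
Can Theorem \ref{thm-sep} be proved in ZFC?
\end{question}

\end{document}
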